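\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\zf}{\mathbf{ZF}}
\newcommand{\zfc}{\mathbf{ZFC}}
\newcommand{\izf}{\mathbf{IZF}}
\newcommand{\czf}{\mathbf{CZF}}
\newcommand{\czfe}{\mathbf{CZF}_{\mathcal{E}}}
\newcommand{\czfre}{\mathbf{CZF}_{R,\mathcal{E}}}
\newcommand{\cst}{\mathbf{CST}}
\newcommand{\rea}{\mathbf{REA}}
\newcommand{\rdc}{\mathbf{RDC}}
\newcommand{\dc}{\mathbf{DC}}
\newcommand{\acw}{\mathbf{AC}_\omega}
\newcommand{\pax}{\mathbf{PAx}}
\newcommand{\psac}{\mathbf{\Pi\Sigma}\text{-}\mathbf{AC}}
\newcommand{\pswac}{\mathbf{\Pi\Sigma W}\text{-}\mathbf{AC}}
\newcommand{\ypax}{\mathbf{Y}\text{-}\mathbf{PAx}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\EM}{\mathrm{EM}}
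\newcommand{\Vt}{V^{\mathrm{t}}}
\newcommand{\Vp}{V^{\mathrm{p}}}
\newcommand{\Vod}{V^{\mathrm{od}}}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\pr}[1]{\langle #1 \rangle}
\newcommand{\pf}[1]{\lVert #1 \rVert}

\title{CZF and IZF have Extensions with the Existence Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set theory has the \emph{existence property}, EP, if each of its
existential theorems has a provably definable witness. The two standard
constructive set theories both lack it: $\izf$ by a theorem of Friedman
and \v{S}\v{c}edrov, and $\czf$ by a theorem of Swan. We show that in
both cases EP can be recovered by adding one classically provable axiom,
while keeping the disjunction property, the numerical existence property
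and Church's rule. For $\czf$ the axiom is Aczel's choice principle
$\psac$, and the result extends to the regular extension axiom,
dependent choice and the presentation axiom. For $\izf$ the axiom is a
theorem of $\zf$. We also show that $\czf$ with exponentiation in place
of subset collection has EP in the presence of countable or dependent
choice.
\end{abstract}

\section{Introduction}
\subsection{Existence Properties}

A constructive proof that an object exists ought to say which object it
is. For a formal theory this expectation can be made precise in several
ways.

\begin{definition}
Let $T$ be a set theory. The formulae below are arbitrary, but have no
free variables other than those shown.
\begin{enumerate}
\item $T$ has the \emph{disjunction property} (DP) if
  $T\vdash\phi\vee\psi$ implies $T\vdash\phi$ or $T\vdash\psi$.
\item $T$ has the \emph{numerical existence property} (NEP) if
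  $T\vdash(\exists x\in\omega)\,\phi(x)$ implies
  $T\vdash\phi(\overline n)$ for some number $n$.
\item $T$ satisfies \emph{Church's rule} (CR) if
  $T\vdash(\forall x\in\omega)(\exists y\in\omega)\,\phi(x,y)$ implies
  $T\vdash(\forall x\in\omega)\,\phi(x,\{\overline e\}(x))$ for some
  number $e$.
\item $T$ has the \emph{existence property} (EP) if
  $T\vdash(\exists x)\,\phi(x)$ implies
  $T\vdash(\exists!x)\,(\phi(x)\wedge\chi(x))$ for some formula
  $\chi(x)$.
\end{enumerate}
\end{definition}

NEP implies DP. EP alone does not make a theory constructive, since
$\zf+V=L$ has it. One would like all four properties, in a theory that
contains the usual constructive axioms and whose theorems a classical
mathematician can accept. We will show that there are such theories.

\subsection{$\czf$, $\izf$, and Choice Principles}

We use intuitionistic logic in the language with $\in$, $=$ and a
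constant $\omega$. Bounded quantifiers are abbreviations, and $\neg\phi$
is $\phi\to\bot$. For a formula $\phi(x,y)$, possibly with parameters,
put
\[
\phi[a,b]\;:=\;(\forall x\in a)(\exists y\in b)\,\phi\;\wedge\;
(\forall y\in b)(\exists x\in a)\,\phi .
\]

\begin{definition}
$\czfre$ has the axioms Extensionality, Pairing, Union, Bounded
Separation, Exponentiation and $\in$-induction, together with
\begin{enumerate}
\item Infinity: $x\in\omega\leftrightarrow
  (x=\emptyset\vee(\exists y\in\omega)\,x=y\cup\{y\})$;
\item Replacement:
  $(\forall x\in a)(\exists!y)\,\phi\to(\exists b)\,\phi[a,b]$.
\end{enumerate}
$\czfe$ adds Strong Collection, which is Replacement with $\exists y$ in
place of $\exists!y$. $\czf$ adds to $\czfe$ the Subset Collection
schema
\[
(\exists c)(\forall u)\,\bigl((\forall x\in a)(\exists y\in b)\,\phi(x,y,u)
\to(\exists d\in c)\,\phi[a,d]\bigr).
\]
$\izf$ adds Power Set and full Separation to $\czf$.
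\end{definition}

A set $a$ is a \emph{base} if every relation with domain $a$ includes a
function with domain $a$. Countable choice, $\acw$, says that $\omega$
is a base. The presentation axiom, $\pax$, says that every set is the
image of a base. $\dc$ is dependent choice for a relation on a set. The
schema $\rdc$ says that if $\phi(x_0)$ and
$(\forall x)(\phi(x)\to(\exists y)(\phi(y)\wedge\psi(x,y)))$, then some
function $f$ on $\omega$ has $f(0)=x_0$ and satisfies $\phi(f(n))$ and
$\psi(f(n),f(n+1))$ for all $n$.

Let $C(a,r)$ say that for every set $R$ with
$(\forall x\in a)(\exists y\in r)\,\pr{x,y}\in R$ there is $b\in r$ with
$(\pr{x,y}\in R)[a,b]$. An inhabited transitive set $r$ is
\emph{regular} if $C(a,r)$ holds for all $a\in r$. The regular extension
axiom, $\rea$, says that every set is a subset of a regular set.

For a function $F$ with domain $a$, write $\Sigma(F)$ and $\Pi(F)$ for
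its disjoint union and its product. Write $W(F)$ for the least set $w$
such that $\pr{x,f}\in w$ whenever $x\in a$ and $f:F(x)\to w$. This set
exists in $\czf+\rea$ \cite{aczel86}.

\begin{definition}[Aczel \cite{aczel82,aczel86}]
Let $\Y$ be the least class that contains $\omega$ and each
$n\in\omega$, and contains $\Sigma(F)$ and $\Pi(F)$ whenever it contains
the domain and the values of $F$. The axiom $\psac$ says that every set
in $\Y$ is a base. When working over $\czf+\rea$ we close $\Y$ under $W$
as well, and call the axiom $\pswac$. In either case $\ypax$ says that
every set is the image of a set in $\Y$.
\end{definition}

These principles come from Aczel's interpretation of set theory in
Martin-L\"of type theory \cite{aczel78,aczel82,aczel86}, which is also
the constructive justification of $\czf$ itself. Both $\psac$ and
$\pswac$ are theorems of $\zfc$.

\subsection{Existence Properties of these Set Theories}

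DP, NEP and CR hold for $\izf$ \cite{beeson85}. Rathjen proved them for
$\czf$ and $\czf+\rea$ \cite{rathjen05}, and then for extensions by
$\acw$, $\dc$, $\rdc$ and $\pax$ \cite{rathjen08}.

The early results on EP concern theories with Replacement. It holds for
$\izf$ formulated with Replacement \cite{myhill73}, also when $\rdc$ is
added \cite{fs83}. Myhill \cite{myhill75} proved it for his predicative
theory $\cst$ with $\rdc$ omitted, and left open the case with $\rdc$.
Friedman and \v{S}\v{c}edrov \cite{fs85} then showed that EP fails for
$\izf$. This led Beeson \cite[IX.1]{beeson85} to ask whether any
reasonable set theory with Collection has it.

Rathjen \cite{rathjen12} took up this question for the three theories
obtained from $\czf$ by omitting Subset Collection, or by replacing it
with Exponentiation or Power Set. He showed that their existential
theorems have definable inhabited \emph{sets} of witnesses, and
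announced a proof of EP based on the ordinal analyses later given in
\cite{cookrathjen}. In \cite{fnr} EP for $\czfe$ is recorded as his
theorem. For $\czf$ itself, Swan \cite{swan} proved that even the weaker
property fails, because of Subset Collection. He ended by asking about
$\czf$ with choice principles.

There are also positive results for restricted classes of formulae. The
closest to our work is due to Rathjen and Tupailo \cite{rt}. They proved
DP, NEP and EP for $\czf+\psac$ for their ``mathematical'' formulae, a
class that limits the use of unbounded quantifiers. Frittaion, Nemoto
and Rathjen \cite{fnr} proved that $\czf$ and $\izf$ have definable
witnesses when the existential quantifier ranges over a finite type.

Our first theorem has neither restriction. It answers Swan's question
positively for the choice principles of type theory.

\begin{theorem}\label{thmczf}
Let $T$ be $\czf+\psac$ or $\czf+\rea+\pswac$, extended by any selection
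of $\rdc$, $\pax$ and $\ypax$. Then $T$ has EP, DP, NEP and CR.
\end{theorem}

The second theorem shows that EP is compatible with having Collection,
full Separation and Power Set together. To our knowledge no extension of
$\izf$ with all four properties has been given before.

\begin{theorem}\label{thmizf}
There is a sentence $\theta$, provable in $\zf$, with the following
property. Let $\Gamma$ be a set of sentences such that $\zf+\Gamma$
proves no false $\Sigma^0_1$ sentence. Then
\[
\izf+\theta+\{\neg\neg\gamma\mid\gamma\in\Gamma\}
\]
has EP, DP, NEP and CR. If $\zf+\Gamma$ proves $\rdc$, the same holds
with $\rdc$ added.
\end{theorem}

With $\Gamma$ empty, and assuming the $\Sigma^0_1$ soundness of $\zf$,
this gives a theory with EP that lies between $\izf$ and $\zf$. By
\cite{friedman73} it is equiconsistent with both.

The third theorem concerns the choice principles of everyday
constructive analysis.

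\begin{theorem}\label{thmexp}
Let $\mathbf C$ be $\acw$, $\dc$ or $\rdc$. Then $\czfre+\mathbf C$ and
$\czfe+\mathbf C$ have EP.
\end{theorem}

The theory $\czfre+\rdc$ is the one sorted counterpart of Myhill's
$\cst$, with $\in$-induction added. Leaving out $\mathbf C$ in our proof
gives a proof of Rathjen's theorem for $\czfe$ without ordinal analysis.

\subsection{A Pca of Sets}\label{pca}

For theorems \ref{thmczf} and \ref{thmexp} we need a partial combinatory
algebra on the whole universe. We use a form of set recursion
\cite{normann}, as in \cite{rathjen06,rathjen12}. It matters that it can
be set up in $\czfre$.

Fix a finite list of \emph{primitives}: partial class functions of
positive arity, defined without parameters. Take a symbol for each, and
further symbols $\mathbf k$, $\mathbf s$, $\mathbf{tab}$ of arities $2$,
$3$, $2$. A \emph{code} is a symbol together with a list of sets that is
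shorter than its arity. To apply a code $e$ to a set $x$, append $x$ to
the list. If the list is still short, $ex$ is the new code. Otherwise we
evaluate:
\begin{align*}
\mathbf k xy&\simeq x, & Fx_1\ldots x_n&\simeq F(x_1,\ldots,x_n),\\
\mathbf s xyz&\simeq xz(yz), &
\mathbf{tab}\,af&\simeq\{\pr{x,fx}\mid x\in a\}.
\end{align*}

Formally, a \emph{computation} of $ex=y$ is a tuple $\pr{e,x,y,h}$. Here
$h$ is a function, with domain $\emptyset$, $3$ or $a$, listing
computations of the applications on the right of the relevant rule. This
is a first order condition: the descendants of a tuple form a set by
recursion on $\omega$, and we require each to fit a rule. By induction
on transitive closures there is at most one computation for given $e$
and $x$. So Replacement suffices to prove that $\mathbf{tab}\,af$ is
defined exactly when $fx$ is defined for all $x\in a$.

From $\mathbf k$ and $\mathbf s$ we get $\lambda$-abstraction and the
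recursion theorem as usual \cite[VI.2]{beeson85}. A \emph{program} is a
closed application term built from the symbols. We \emph{compute}
something from given data if a fixed program produces it. We
\emph{tabulate} when we use $\mathbf{tab}$ to turn a code into a
function.

Any definable operation whose definition does not mention this
application may be used in a program, and is tacitly added to the
primitives. Examples are pairing, projection, evaluation of functions,
and case distinction on natural numbers. A given derivation will need
only finitely many.

\section{Outline of the Proofs}

Each proof uses realizability with truth. The model consists of
\emph{names}, each name $\alpha$ stands for an actual set
$\alpha^\circ$, and a realized formula is true of the corresponding
sets. In the models of \cite{rathjen05,rathjen08} every set has a name,
and nothing singles out a witness to an existential statement. We allow
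fewer names. A universal statement is then realized only if it is both
true of all sets and realized at all names.

For theorem \ref{thmczf} we use a model $\Vt$ whose names are Aczel's
trees. A realizer of an existential statement contains a name for the
witness, so a program that realizes it defines the witness. The choice
axiom ensures that the sets built for Separation, Subset Collection and
$\rea$ satisfy these axioms in the actual universe.

For theorem \ref{thmizf} we use a model $\Vod$ of ordinal definable
names. Classically there is then a least witness. We show that the model
can define this witness for itself, and that finitely many of its
properties imply that every realized formula holds.

For theorem \ref{thmexp} we use a model $\Vp$ in which a name may list
only some of the elements of its set. It satisfies Replacement. We then
recover Strong Collection with Rathjen's sets of witnesses.

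One device appears twice. We verify \emph{the same program} in two ways:
with truth conditions in the theory of interest, and without them in a
weaker theory whose existence properties are already known.

\section{The Model $\Vt$}\label{sectvt}

Let $T$ be as in theorem \ref{thmczf}, and let $T_0$ be $\czf$ or
$\czf+\rea$ accordingly. The letter $Q$ ranges over $\Sigma$ and $\Pi$,
and in the second case over $W$ as well. We use inductive definitions of
classes as in \cite[section 5]{ar}.

\subsection{Definitions}

\emph{Types} $\tau$ and their extensions $|\tau|$ are defined
inductively. There are types $N$ and $N_n$, with $|N|=\omega$ and
$|N_n|=n$. If $\tau$ is a type and $\sigma$ is a family of types indexed
by $|\tau|$, then the triple $\pr{Q,\tau,\sigma}$ is a type with
extension $Q(i\mapsto|\sigma_i|)$. Binary products, binary sums and
function types are special cases. By induction, every $|\tau|$ is in
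$\Y$.

A \emph{name} $\alpha$ is, inductively, a type $\tau_\alpha$ together
with a family of names $\alpha_i$ indexed by
$I_\alpha:=|\tau_\alpha|$. We call the $\alpha_i$ its \emph{entries}.
$\Vt$ is the class of names. Put
\[
\alpha^\circ:=\{\alpha_i^\circ\mid i\in I_\alpha\}.
\]
The name $\hat n$ has type $N_n$ and entries $\hat m$ for $m<n$. The
name $\hat\omega$, which interprets $\omega$, has type $N$ and entries
$\hat n$. If $\phi$ has names as parameters, $\phi^\circ$ is obtained by
replacing each $\alpha$ by $\alpha^\circ$.

To each bounded formula $\phi$ we assign a type, with extension
$\pf\phi$. For atomic formulae we use recursion:
\begin{align*}
\pf{\alpha=\beta}&:=
 \prod_{i\in I_\alpha}\sum_{j\in I_\beta}\pf{\alpha_i=\beta_j}\;\times\;
 \prod_{j\in I_\beta}\sum_{i\in I_\alpha}\pf{\alpha_i=\beta_j},\\
\pf{\alpha\in\beta}&:=\sum_{j\in I_\beta}\pf{\alpha=\beta_j},
\qquad\qquad \pf\bot:=\emptyset .
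\end{align*}
The connectives $\wedge,\vee,\to$ become product, sum and function
types. The quantifiers $\forall x\in\alpha$ and $\exists x\in\alpha$
become $\Pi$ and $\Sigma$ over $I_\alpha$. Absoluteness of the following
kind is the basis of \cite{rt}.

\begin{lemma}\label{absolute}
For bounded $\phi$, $T$ proves that $\pf\phi$ is inhabited if and only
if $\phi^\circ$. For atomic $\phi$, $T_0$ proves the implication from
left to right.
\end{lemma}

\begin{proof}
For $\alpha=\beta$ use induction on $\alpha$. If $\pf{\alpha=\beta}$ is
inhabited, each $\alpha_i^\circ$ is some $\beta_j^\circ$ and vice versa,
so $\alpha^\circ=\beta^\circ$. Conversely, if
$\alpha^\circ=\beta^\circ$, then every factor in the two products is
inhabited, and $I_\alpha$ and $I_\beta$ are bases. Membership follows at
once. Now use induction on $\phi$. For $\psi\to\psi'$ we use that
$\pf\psi$ is a base, and for $\forall x\in\alpha$ that $I_\alpha$ is a
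base. The other cases are immediate.
\end{proof}

Realizers are sets, with the application of section \ref{pca}. Writing
an application asserts that it is defined.
\begin{eqnarray*}
e\Vdash\phi&\text{iff}&e\in\pf\phi,\quad\text{for $\phi$ atomic or $\bot$}\\
e\Vdash\phi\wedge\psi&\text{iff}&e=\pr{d,d'}\text{ with }d\Vdash\phi
  \text{ and }d'\Vdash\psi\\
e\Vdash\phi_0\vee\phi_1&\text{iff}&e=\pr{k,d}\text{ with }k\in2
  \text{ and }d\Vdash\phi_k\\
e\Vdash\phi\to\psi&\text{iff}&ed\Vdash\psi\text{ whenever }d\Vdash\phi
  \quad[\text{and }\phi^\circ\to\psi^\circ]\\
e\Vdash(\exists x)\,\phi(x)&\text{iff}&e=\pr{\alpha,d}\text{ with }
  \alpha\in\Vt\text{ and }d\Vdash\phi(\alpha)\\
e\Vdash(\forall x)\,\phi(x)&\text{iff}&e\alpha\Vdash\phi(\alpha)
  \text{ for all }\alpha\in\Vt\quad[\text{and }(\forall x)\,\phi^\circ(x)]
\end{eqnarray*}
The bracketed clauses are the \emph{truth conditions}. By induction on
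$\phi$, $e\Vdash\phi$ implies $\phi^\circ$. Let $\Vdash_0$ be the
relation defined without the truth conditions. It is a version of the
formulae-as-classes interpretation \cite{rathjen06}.

\begin{theorem}\label{soundvt}
For each sentence $\phi$ provable in $T$ there is a program $p$ such
that $T\vdash(p\Vdash\phi)$ and $T_0\vdash(p\Vdash_0\phi)$.
\end{theorem}

We prove the two assertions together. Truth conditions, and the choice
principles of $T$, will be used only to verify truth conditions.
Deleting those steps therefore leaves a proof in $T_0$ for $\Vdash_0$.
We say that a formula holds \emph{realizably} if a realizer can be
computed from the data at hand.

\subsection{First Order Logic}

\begin{proposition}\label{logic}
Suppose $\phi$ follows from $\psi_1,\ldots,\psi_n$ in logic with
equality. From names for the free variables and realizers of the
$\psi_k$ we can compute a realizer of $\phi$.
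\end{proposition}

\begin{proof}
Use induction on a natural deduction. The rules for $\to$ and $\forall$
are interpreted by abstraction and application, those for $\wedge$ and
$\exists$ by pairing and projection, and those for $\vee$ by tags and
case distinction. A truth condition has to be checked when $\to$ or
$\forall$ is introduced. The open assumptions are realized, hence true,
and so the deduction itself proves that its conclusion is true.

The equality axioms need three programs, defined by recursion and
tabulation. For reflexivity, both components of $r(\alpha)$ send $i$ to
$\pr{i,r(\alpha_i)}$. Symmetry exchanges the two components and calls
itself on each pair of entries. For transitivity, take elements of
$\pf{\alpha=\beta}$ and $\pf{\beta=\gamma}$. Their first components lead
from $i\in I_\alpha$ to $j\in I_\beta$ and then to $k\in I_\gamma$, and
we recurse on $\alpha_i,\beta_j,\gamma_k$. The second components are
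composed in the opposite order. All three programs converge by induction
on $\alpha$. Symmetry and transitivity give substitution on the left of
$\in$. The first component of an equality, followed by transitivity,
gives substitution on the right. Substitution in other formulae follows
by logic.
\end{proof}

In particular, we may use any consequence of axioms already realized.

\begin{lemma}\label{bounded}
In each item, either kind of data can be computed from the other and the
parameters.
\begin{enumerate}
\item A realizer of $(\forall x\in\alpha)\,\phi(x)$; a code $e$ with
  $ei\Vdash\phi(\alpha_i)$ for all $i\in I_\alpha$.
\item A realizer of $(\exists x\in\alpha)\,\phi(x)$; an index
  $i\in I_\alpha$ with a realizer of $\phi(\alpha_i)$.
\item For bounded $\phi$: a realizer of $\phi$; an element of $\pf\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $\pr{i,r(\alpha_i)}$ realizes $\alpha_i\in\alpha$. Conversely,
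a realizer of $\xi\in\alpha$ is an index $i$ with a realizer of
$\xi=\alpha_i$, along which we can substitute. This gives 1 and 2. The
truth conditions in 1 hold because every element of $\alpha^\circ$ is
some $\alpha_i^\circ$.

For 3 use induction on $\phi$, with 1 and 2 at the quantifiers. At $\to$
and $\forall$ we compose with the conversions for the subformulae. We
pass from functions to codes by evaluation, and from codes to functions
by tabulation. Lemma \ref{absolute} gives the truth conditions.
\end{proof}

\subsection{The Axioms of $\czf$ and $\rea$}

The truth conditions for the outer quantifiers and implications of an
axiom hold because it is an axiom of $T$. We only have to check those
that concern the witnesses we construct.

\paragraph{Extensionality}
From a realizer of $(\forall x)(x\in\alpha\leftrightarrow x\in\beta)$,
compute realizers of $\alpha_i\in\beta$ and of $\beta_j\in\alpha$. Apply
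symmetry to the latter and tabulate. The result is in
$\pf{\alpha=\beta}$.

\paragraph{$\in$-Induction}
Let $e\Vdash(\forall a)((\forall x\in a)\,\phi(x)\to\phi(a))$. Use the
recursion theorem to define $f$ so that $f\alpha\simeq e\alpha d$, where
$d$ is obtained from $\lambda i.f\alpha_i$ by lemma \ref{bounded}. By
induction on $\alpha$, $f\alpha\Vdash\phi(\alpha)$.

\paragraph{Pairing and Union}
For Pairing take the name of type $N_2$ with entries $\alpha,\beta$. For
Union take the name with index set $\sum_iI_{\alpha_i}$ and entries
$(\alpha_i)_j$. These stand for the actual pair and union, and lemma
\ref{bounded} gives the realizers. Iterating Pairing gives a name
$\op(\alpha,\beta)$ which is realizably the ordered pair of $\alpha$ and
$\beta$.

\paragraph{Infinity}
We have $\hat\omega^\circ=\omega$. The name $\hat0$ has no entries, and
the entries of $\widehat{n+1}$ are those of $\hat n$ together with
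$\hat n$. So $\hat 0$ is realizably empty and $\widehat{n+1}$ is
realizably the successor of $\hat n$. Conversely, if $\xi$ is realizably
empty or the successor of $\hat n$, Extensionality gives a realizer of
$\xi=\hat0$ or of $\xi=\widehat{n+1}$.

\paragraph{Bounded Separation}
Let $\beta$ have index set $\sum_{i\in I_\alpha}\pf{\phi(\alpha_i)}$ and
entries $\beta_{\pr{i,d}}=\alpha_i$. By lemma \ref{bounded} each entry
realizably lies in $\alpha$ and satisfies $\phi$. From a realizer of
$\xi\in\alpha\wedge\phi(\xi)$ we compute $i$, a realizer of
$\xi=\alpha_i$, and some $d\in\pf{\phi(\alpha_i)}$. These realize
$\xi\in\beta$. For the truth conditions, lemma \ref{absolute} gives
$\beta^\circ=\{x\in\alpha^\circ\mid\phi^\circ(x)\}$.

\paragraph{Strong Collection}
A realizer of $(\forall x\in\alpha)(\exists y)\,\phi$ computes, for each
$i\in I_\alpha$, a name $\beta_i$ and a realizer of
$\phi(\alpha_i,\beta_i)$. Tabulating gives a name $\beta$ of type
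$\tau_\alpha$. By lemma \ref{bounded}, $\phi[\alpha,\beta]$ holds
realizably.

\paragraph{Subset Collection}
Given $\alpha,\beta$, let $\gamma$ be indexed by the functions
$g:I_\alpha\to I_\beta$. Let $\gamma_g$ have type $\tau_\alpha$ and
entries $\beta_{g(i)}$. Given a name for $u$ and a realizer of
$(\forall x\in\alpha)(\exists y\in\beta)\,\phi$, tabulate a function $g$
such that each $\phi(\alpha_i,\beta_{g(i)})$ holds realizably. Then so
does $\phi[\alpha,\gamma_g]$.

The truth condition concerns \emph{all} sets $u$. Suppose
$(\forall x\in\alpha^\circ)(\exists y\in\beta^\circ)\,\phi^\circ(x,y,u)$.
By Strong Collection there is a relation $R\subseteq I_\alpha\times
I_\beta$ with domain $I_\alpha$ whose pairs $\pr{i,j}$ satisfy
$\phi^\circ(\alpha_i^\circ,\beta_j^\circ,u)$. Since $I_\alpha$ is a
base, $R$ includes a function $g$ on $I_\alpha$. Then $\gamma_g^\circ$
is the required element of $\gamma^\circ$.

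\paragraph{Regular Extensions}
Suppose $T_0$ contains $\rea$. It suffices to realize the following
consequence of it: for each $a$ there is a transitive $r$ with $C(x,r)$
for all $x\in a\cup r$. Indeed, in $\czf$ we can first enlarge $a$ to an
inhabited transitive set. Then $a\subseteq r$ follows by
$\in$-induction, applying $C(x,r)$ to the identity relation on $x$.

Given $\alpha$, let $\rho$ have index set $W(i\mapsto I_{\alpha_i})$.
Recursively, let $\rho_{\pr{i,f}}$ have type $\tau_{\alpha_i}$ and
entries $\rho_{f(j)}$. Entries of entries of $\rho$ are entries of
$\rho$, so $\rho$ is realizably transitive. Let $\xi$ be $\alpha_i$ or
$\rho_{\pr{i,f}}$. In both cases $I_\xi=I_{\alpha_i}$. From a name $R$
and a realizer of the premise of $C(\xi,\rho)$, tabulate
$g:I_{\alpha_i}\to I_\rho$ such that realizably
$\pr{\xi_j,\rho_{g(j)}}\in R$. The entry $\rho_{\pr{i,g}}$ is then a
witness. For the truth condition, where $R$ is an arbitrary set, a
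suitable $g$ exists because $I_{\alpha_i}$ is a base.

\subsection{Choice Principles}

We adapt the injective presentations of \cite{aczel82,aczel86}. Call a
name $\beta$ \emph{injective} if $i\mapsto\beta_i^\circ$ is injective.
The names $\hat n$ and $\hat\omega$ are injective. For a family $\delta$
of names indexed by $I_\beta$, let $\gr(\beta,\delta)$ be the name of
type $\tau_\beta$ with entries $\op(\beta_i,\delta_i)$.

\begin{lemma}\label{graph}
\begin{enumerate}
\item Realizably, $\gr(\beta,\delta)$ is a relation with domain $\beta$.
  If $\beta$ is injective, it is realizably a function.
\item If realizably $\eta$ is a function with domain $\beta$ and
  $\pr{\beta_i,\delta_i}\in\eta$ for each $i$, then realizably
  $\eta=\gr(\beta,\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from lemma \ref{bounded}. Let $\beta$ be
injective. If $\beta_i=\beta_{i'}$ has a realizer, then $i=i'$ by the
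choice free part of lemma \ref{absolute}. So $r(\delta_i)$ realizes
$\delta_i=\delta_{i'}$. Part 2 holds because $\czf$ proves that a
relation included in a function with the same domain equals it.
\end{proof}

\begin{lemma}\label{closure}
From an injective name $\beta$ and a family $\gamma$ of injective names
$\gamma^i$, $i\in I_\beta$, we can compute an injective name $\nu$ of
type $\pr{Q,\tau_\beta,i\mapsto\tau_{\gamma^i}}$ such that realizably
$\nu=Q(\gr(\beta,\gamma))$.
\end{lemma}

\begin{proof}
For $Q=\Sigma,\Pi,W$ respectively, the entries are
\begin{align*}
\nu_{\pr{i,j}}&:=\op(\beta_i,\gamma^i_j),\\
\nu_g&:=\gr(\beta,\,i\mapsto\gamma^i_{g(i)}),\\
\nu_{\pr{i,g}}&:=\op\bigl(\beta_i,\gr(\gamma^i,\,j\mapsto\nu_{g(j)})\bigr).
\end{align*}
Let $F=\gr(\beta,\gamma)^\circ$. The maps $i\mapsto\beta_i^\circ$ and
$j\mapsto(\gamma^i_j)^\circ$ are bijections onto the domain of $F$ and
onto $F(\beta_i^\circ)$. They induce the bijection
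$k\mapsto\nu_k^\circ$ from $I_\nu$ to $Q(F)$. In the case of $W$, this
map is an injection into $W(F)$ by induction on $I_\nu$, and its image
has the closure property defining $W(F)$. So $\nu$ is injective, and
$\nu^\circ=Q(F)$ gives the truth conditions.

For $\Sigma$ the realizer comes from lemma \ref{bounded}. For $\Pi$,
each $\nu_g$ is realizably in the product by lemma \ref{graph}(1). If
$\eta$ is realizably in the product, tabulate $g$ such that realizably
$\eta(\beta_i)=\gamma^i_{g(i)}$. Then $\eta=\nu_g$ by lemma
\ref{graph}(2).

For $W$ we realize closure and minimality. If $\eta$ is realizably a
function from $\gamma^i$ to $\nu$, tabulate $g$ such that realizably
$\eta(\gamma^i_j)=\nu_{g(j)}$. By lemma \ref{graph}(2),
$\op(\beta_i,\eta)=\nu_{\pr{i,g}}$. Next suppose $\zeta$ realizably has
the closure property. We compute realizers of $\nu_k\in\zeta$ by
recursion on $k=\pr{i,g}$. By the recursive calls and lemma
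\ref{graph}(1), $\gr(\gamma^i,j\mapsto\nu_{g(j)})$ is realizably a
function from $\gamma^i$ to $\zeta$. Closure then gives $\nu_k\in\zeta$.
\end{proof}

\paragraph{$\psac$ and $\pswac$}
Add a unary predicate $J$ to the language. In truth conditions read
$J(x)$ as $x\in\Y$. Let $e\Vdash J(\alpha)$ mean that
\[
e=\pr{\beta,d}\text{ with $\beta$ injective and }d\in\pf{\alpha=\beta}
\quad[\text{and }\alpha^\circ\in\Y].
\]
This respects equality, by symmetry and transitivity. Our treatment of
logic, bounded quantifiers and $\in$-induction applies unchanged to the
larger language.

The closure conditions defining $\Y$ hold realizably for $J$. For
$\omega$ and its elements use $\hat\omega$ and $\hat n$. Suppose that
realizably $\eta$ is a function whose domain and values satisfy $J$. We
compute an injective $\beta$ equal to its domain, and injective
$\gamma^i$ with $\eta(\beta_i)=\gamma^i$. Then $\eta=\gr(\beta,\gamma)$,
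and lemma \ref{closure} realizes $J(Q(\eta))$.

The proof that an inductively defined class is included in every class
with its closure properties is an $\in$-induction on stages
\cite[section 5]{ar}. It uses no other schema for the larger language.
Hence $(\forall x)(x\in\Y\to J(x))$ is realized.

It remains to realize that every $x$ with $J(x)$ is a base. The truth
condition is the choice axiom of $T$. Let $\beta$ be injective and let
$R$ realizably be a relation with domain $\beta$. Tabulate names
$\delta_i$ such that realizably $\pr{\beta_i,\delta_i}\in R$. By lemma
\ref{graph}, $\gr(\beta,\delta)$ is the required function.

\paragraph{Presentation}
By recursion on a type $\tau$ we compute an injective name $\hat\tau$ of
type $\tau$, with a realizer of $\hat\tau\in\Y$. Start from $\hat n$ and
$\hat\omega$. At the other types use lemma \ref{closure} and the closure
properties of $\Y$, which are theorems of $T_0$. If $\alpha$ has type
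$\tau$, then $\gr(\hat\tau,i\mapsto\alpha_i)$ is realizably a function
from $\hat\tau$ onto $\alpha$, and $\hat\tau$ is realizably a base. This
realizes $\ypax$ and $\pax$ when they belong to $T$.

\paragraph{Dependent Choice}
Take a name $\alpha_0$ and realizers of the premises of $\rdc$. By
iteration we compute names $\alpha_n$ with realizers of $\phi(\alpha_n)$
and $\psi(\alpha_n,\alpha_{n+1})$. The computation converges for each
$n$ by induction. By lemmas \ref{bounded} and \ref{graph},
$\gr(\hat\omega,n\mapsto\alpha_n)$ is a witness.

\medskip
This proves theorem \ref{soundvt}.\qed

\subsection{Proof of theorem \ref{thmczf}}

Suppose $T\vdash(\exists x)\,\phi(x)$, and take $p$ from theorem
\ref{soundvt}. Then $T$ proves that $p$ has a unique value
$\pr{\alpha,d}$, that $d\Vdash\phi(\alpha)$, and hence that
$\phi(\alpha^\circ)$. So EP holds with
\[
\chi(x)\;:=\;(\exists\alpha,d)\,(p\simeq\pr{\alpha,d}\wedge x=\alpha^\circ).
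\]

Suppose $T\vdash(\exists x\in\omega)\,\phi(x)$. Theorem \ref{soundvt}
and lemma \ref{bounded} give a program $q$ for an index of $\hat\omega$.
From $\Vdash$ we get $T\vdash\phi(q)$. From $\Vdash_0$ we get
$T_0\vdash(\exists n\in\omega)\,q\simeq n$. Both $\czf$ and $\czf+\rea$
have NEP and CR \cite{rathjen05}. So $T_0\vdash q\simeq\overline n$ for
some $n$, and $T\vdash\phi(\overline n)$. This proves NEP and DP.

For CR we obtain in the same way a program $q$ such that $T$ proves
$(\forall x\in\omega)\,\phi(x,qx)$ and $T_0$ proves
$(\forall x\in\omega)(\exists y\in\omega)\,qx\simeq y$. Now apply CR in
$T_0$.\qed

\section{The Model $\Vod$}

Fix $\Gamma$ as in theorem \ref{thmizf} and put $Z=\zf+\Gamma$. In this
section $\omega$ is a defined symbol, so the atomic formulae are
$x\in y$ and $x=y$.

\subsection{Definitions and Soundness}

We work in $Z$. The ordinal definable sets form a definable class with a
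definable well ordering, and a set definable from members of this class
belongs to it \cite{myhillscott}.

A \emph{name} is now, recursively, an \emph{ordinal definable} pair
$\alpha=\pr{\alpha^\circ,\alpha^*}$ such that each element of $\alpha^*$
has the form $\pr{n,\beta}$, with $n\in\omega$, $\beta$ a name and
$\beta^\circ\in\alpha^\circ$. Let $\Vod$ be the class of names. If $u$
is ordinal definable, then $\widetilde u:=\pr{u,\emptyset}$ is a name.
In particular each name $\alpha$ gives a name $\widetilde\alpha$ with
$\widetilde\alpha^\circ=\alpha$.

Realizers are natural numbers, with Kleene application and a recursive
pairing $(n,m)$ with projections $(e)_0$, $(e)_1$. Nothing realizes
$\bot$.
\begin{eqnarray*}
e\Vdash\alpha\in\beta&\text{iff}&(e)_1\Vdash\alpha=\gamma
  \text{ for some }\pr{(e)_0,\gamma}\in\beta^*\\
e\Vdash\alpha=\beta&\text{iff}&\alpha^\circ=\beta^\circ,\quad
  (e)_0n\Vdash\gamma\in\beta\text{ for all }\pr{n,\gamma}\in\alpha^*,\\
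&&\text{and }(e)_1n\Vdash\gamma\in\alpha
  \text{ for all }\pr{n,\gamma}\in\beta^*\\
e\Vdash\phi\wedge\psi&\text{iff}&(e)_0\Vdash\phi\text{ and }(e)_1\Vdash\psi\\
e\Vdash\phi_0\vee\phi_1&\text{iff}&(e)_0\in2\text{ and }
  (e)_1\Vdash\phi_{(e)_0}\\
e\Vdash\phi\to\psi&\text{iff}&\phi^\circ\to\psi^\circ,\text{ and }
  ed\Vdash\psi\text{ whenever }d\Vdash\phi\\
e\Vdash(\exists x)\,\phi(x)&\text{iff}&e\Vdash\phi(\alpha)
  \text{ for some }\alpha\in\Vod\\
e\Vdash(\forall x)\,\phi(x)&\text{iff}&(\forall x)\,\phi^\circ(x),
  \text{ and }e\Vdash\phi(\alpha)\text{ for all }\alpha\in\Vod
\end{eqnarray*}
Realized formulae are again true. This is Rathjen's realizability with
truth \cite{rathjen05}, restricted to ordinal definable names and with a
truth condition added at $\forall$. In this section ``compute'' refers
to an ordinary algorithm, which has no access to names.

\begin{proposition}\label{soundod}
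For each theorem $\phi$ of $\izf$ there is a number $e$ such that
$Z\vdash(\overline e\Vdash\phi)$. The sentences with this property are
closed under logical consequence, and they include $\rdc$ if
$Z\vdash\rdc$.
\end{proposition}

\begin{proof}
Logic, equality, Extensionality and $\in$-induction require no new
names, and have their usual realizers \cite{rathjen05}. The truth
conditions for logic hold as in proposition \ref{logic}. For
$\in$-induction, a realized premise is true, so the conclusion is true
of all sets. A closed application term that provably converges really
converges, by our assumption on $Z$, so it can be replaced by a numeral.

As in lemma \ref{bounded}, to realize $(\forall x\in\alpha)\,\phi$ it is
enough that it be true and that from $n$ we can compute a realizer of
$\phi(\beta)$ for all $\pr{n,\beta}\in\alpha^*$. For the other axioms
take the following witnesses.
\begin{align*}
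\text{Pairing:}\quad&\pr{\{\alpha^\circ,\beta^\circ\},\
  \{\pr{0,\alpha},\pr{1,\beta}\}}\\
\text{Union:}\quad&\pr{\textstyle\bigcup\alpha^\circ,\
  \{\pr{(n,m),\gamma}\mid\pr{n,\beta}\in\alpha^*,\
  \pr{m,\gamma}\in\beta^*\}}\\
\text{Infinity:}\quad&\pr{\omega,\ \{\pr{n,\hat n}\mid n\in\omega\}},
  \quad\hat n=\pr{n,\{\pr{m,\hat m}\mid m<n\}}\\
\text{Separation:}\quad&\pr{\{x\in\alpha^\circ\mid\phi^\circ(x)\},\
  \{\pr{(n,d),\beta}\mid\pr{n,\beta}\in\alpha^*,\ d\Vdash\phi(\beta)\}}\\
\text{Power Set:}\quad&\pr{\mathcal P(\alpha^\circ),\
  \{\pr{d,\beta}\mid d\Vdash\beta\subseteq\alpha\}}\\
\text{Collection:}\quad&\pr{V_\lambda,\ \{0\}\times(\Vod\cap V_\lambda)}
\end{align*}
The witness for Power Set is a set because, by $\in$-induction, the
names with a given first coordinate form a set. With Separation and
Power Set it is enough to treat Collection in the form that asks for a
set containing witnesses. Given a realizer of its premise, choose
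$\lambda$ so that $V_\lambda$ contains a true witness for each element
of $\alpha^\circ$, and a witnessing name for each element of $\alpha^*$.

In each line the first coordinate is a true witness. The realizers read
the indices shown and use the equality realizers. Every pair displayed
is definable from names and ordinals, so it is a name.

For $\rdc$, iterate the realizer of the premise, starting from the
realizer of $\phi(\alpha_0)$. Let $\alpha_{n+1}$ be the least name that
is a witness at step $n$. The sequence of the $\alpha_n$ is ordinal
definable. So
\[
\pr{\{\pr{n,\alpha_n^\circ}\mid n\in\omega\},\
\{\pr{n,\op(\hat n,\alpha_n)}\mid n\in\omega\}}
\]
is a name, and the iteration computes the realizers it needs.
\end{proof}

\subsection{Defining Names inside the Model}

Let $\EM$ be the sentence
$(\forall p)(\emptyset\in p\vee\emptyset\notin p)$. By Separation,
$\izf+\EM$ is $\zf$. We use the abbreviation
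\[
(\E n)\,\psi(n)\;:=\;\EM\vee(\exists n\in\omega)\,\neg\neg\psi(n).
\]

\begin{lemma}[$Z$]\label{facts}
\begin{enumerate}
\item $\EM$ is true but has no realizer.
\item $e\Vdash\neg\neg\psi$ if and only if $\psi^\circ$.
\item From a realizer of $(\E n)\,\psi(n)$ we can compute an $n$ with
  $\psi^\circ(n)$, and conversely.
\end{enumerate}
\end{lemma}

\begin{proof}
A realizer of $\EM$ would choose the same disjunct for $\hat0$ and
$\hat1$, and that disjunct would be true of both. This proves 1. Since
realized formulae are true, $e\Vdash\neg\psi$ if and only if
$\neg\psi^\circ$. This gives 2, and 3 follows from 1 and 2.
\end{proof}

Under a double negation the model can thus speak about the classical
universe, and in particular about its own names. We now write down a
formula that passes from a name to the element of the model which it is.
Expressions such as $u\in\Vod$, $u^\circ$, $u^*$ and $e\Vdash\phi(u)$
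stand for the fixed formulae that define these notions in $Z$.

\begin{definition}
A set $r$ is an \emph{evaluation} if for all $\pr{u,x}\in r$ the
following hold.
\begin{enumerate}
\item $\neg\neg(u\in\Vod\wedge x=u^\circ)$.
\item For each $y\in x$, either $\EM$, or there are $n\in\omega$ and $v$
  with $\neg\neg(\pr{n,v}\in u^*)$ and $\pr{v,y}\in r$.
\item If $n\in\omega$ and $\neg\neg(\pr{n,v}\in u^*)$, there are
  $y\in x$ and $v'$ with $\neg\neg(v'=v)$ and $\pr{v',y}\in r$.
\end{enumerate}
Let $\Val(u,x)$ say that $\pr{u',x}$ belongs to some evaluation, for
some $u'$ with $\neg\neg(u'=u)$.
\end{definition}

\begin{lemma}[$\izf$]\label{unique}
If $\Val(u,x)$, $\Val(u',x')$ and $\neg\neg(u=u')$, then $x=x'$.
\end{lemma}

\begin{proof}
Use $\in$-induction on $x$. We may assume $\pr{u,x}\in r$ and
$\pr{u',x'}\in r'$, where $r$ and $r'$ are evaluations. By clause 1,
$\EM$ implies $x=x'$.

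Let $y\in x$ and apply clause 2. If $\EM$ holds then $y\in x'$.
Otherwise we have $n$ and $v$ with $\pr{v,y}\in r$ and
$\neg\neg(\pr{n,v}\in(u')^*)$. Clause 3 for $r'$ gives $y'\in x'$ with
$\Val(v,y')$, and $y=y'$ by the induction hypothesis. Conversely, given
$y'\in x'$, use clause 2 for $r'$ and clause 3 for $r$. We get either
$\EM$, or some $y\in x$ which equals $y'$ by the induction hypothesis.
\end{proof}

\begin{lemma}[$Z$]\label{value}
One fixed number realizes $\Val(\widetilde\alpha,\alpha)$ for all names
$\alpha$. If $d\Vdash\Val(\mu,\xi)$, then $\mu^\circ$ is a name, and
from $d$ we can compute a realizer of $\xi=\mu^\circ$.
\end{lemma}

\begin{proof}
Let $D$ be the least set of names that contains $\alpha$, and contains
$\gamma$ whenever $\beta\in D$ and $\pr{n,\gamma}\in\beta^*$. Put
\[
\rho:=\pr{\{\pr{\beta,\beta^\circ}\mid\beta\in D\},\
\{\pr{0,\op(\widetilde\beta,\beta)}\mid\beta\in D\}}.
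\]
This is definable from $\alpha$, so it is a name. The set $\rho^\circ$
is an evaluation, which gives the truth conditions. By substitution it
is enough to realize the three clauses for $u=\widetilde\beta$ and
$x=\beta$, independently of $\beta\in D$.

Clause 1 is realized by lemma \ref{facts}(2). In clause 2 we are given
$n$, where $\pr{n,\gamma}\in\beta^*$ and $y=\gamma$. Choose the second
disjunct, with this $n$ and $v=\widetilde\gamma$. In clause 3 we are
given $n$, and $v$ is a name with $\pr{n,v^\circ}\in\beta^*$. Put
$\gamma=v^\circ$ and take $y=\gamma$, with index $n$, and
$v'=\widetilde\gamma$. In both cases membership in $\rho$ is realized
using the index $0$. This proves the first assertion.

If $d\Vdash\Val(\mu,\xi)$, then $\Val(\mu^\circ,\xi^\circ)$ is true, so
$\alpha:=\mu^\circ$ is a name. We have fixed realizers of
$\Val(\widetilde\alpha,\alpha)$ and $\neg\neg(\mu=\widetilde\alpha)$.
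Apply the realizer of lemma \ref{unique} given by proposition
\ref{soundod}.
\end{proof}

\subsection{The Axiom $\theta$}

We now axiomatise the model. The idea follows the characterisations of
Kleene realizability by forms of Church's thesis and uniformity
\cite{troelstra,vanoosten}. Here these principles appear with $\EM$ as
an alternative, which makes them classically true.

\begin{definition}
Let $\theta$ be the conjunction of the universal closures of the
following.
\begin{enumerate}
\item[$\theta_1$.] $\neg\neg\EM$.
\item[$\theta_2$.] $\EM\vee(\exists u)\Val(u,x)$.
\item[$\theta_3$.] If $\neg\neg(\exists u\in c)\,u\in\Vod$, then
  $(\exists u,x)\,(\neg\neg(u\in c)\wedge\Val(u,x))$.
\item[$\theta_4$.] $\bigl((\E n)\,n\in X\to(\E n)\,n\in Y\bigr)
  \leftrightarrow(\E e)(\forall n\in X\cap\omega)\,en\in Y$.
\item[$\theta_5$.] If $\neg\neg(P$ is an inhabited set of ordinal
  definable sets$)$, and $(\E n)\,n\in X$ for all $X$ with
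  $\neg\neg(X\in P)$, then $(\E n)(\forall X\in P)\,n\in X$.
\item[$\theta_6$.] If $\Val(u,x)$ and $\Val(v,y)$, then
  $(\EM\vee x\in y)\leftrightarrow(\E e)(e\Vdash u\in v)$, and likewise
  with $=$ in place of $\in$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{thetareal}
$\zf\vdash\theta$, and $Z\vdash(\overline e\Vdash\theta)$ for some
number $e$.
\end{proposition}

\begin{proof}
In $\zf$, $\theta_3$ holds because $\Val(\alpha,\alpha^\circ)$ holds for
every name $\alpha$, as witnessed by $\rho^\circ$ above. The other parts
follow from $\EM$. These observations also give the truth conditions
below.

Any number realizes $\theta_1$. For $\theta_2$, at the name $\alpha$
choose the second disjunct with $u=\widetilde\alpha$. For $\theta_3$,
the premise says that $c^\circ$ contains a name $\alpha$, and we take
$u=\widetilde\alpha$ and $x=\alpha$. By lemma \ref{value} neither
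realizer depends on $\alpha$.

By lemma \ref{facts}(3), a realizer of either side of $\theta_4$ can be
converted to and from the index of a partial recursive function taking
$X^\circ\cap\omega$ into $Y^\circ$.

For $\theta_5$, let $d$ realize the second premise. The first premise
says that $P^\circ$ is inhabited and that $\widetilde X$ is a name for
each $X\in P^\circ$. So $d0$ is defined and realizes
$(\E n)\,n\in\widetilde X$ for all these $X$ at once. From it we compute
a number that belongs to all of them.

For $\theta_6$, lemma \ref{value} gives realizers of $x=u^\circ$ and
$y=v^\circ$. As $\EM$ has no realizer, a realizer of $\EM\vee x\in y$
can be converted to and from a number $e$ with
$e\Vdash u^\circ\in v^\circ$. Now use lemma \ref{facts}(3). Equality is
treated in the same way.
\end{proof}

Let $T$ be the theory in theorem \ref{thmizf}. Then $T+\EM$ is
equivalent to $Z$, and $T\vdash\neg\neg\EM$. So \emph{when proving a
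negation in $T$ we may argue in $Z$}. We use this without comment.

\begin{lemma}\label{classchoice}
For each formula $\psi$, $T$ proves that if
$\neg\neg(\exists v\in\Vod)\,\psi(v)$, then there are $v,y$ with
$\neg\neg\psi(v)$ and $\Val(v,y)$.
\end{lemma}

\begin{proof}
Apply Collection to the set
$\{z\in1\mid(\exists v\in\Vod)\,\psi(v)\}$, and then Separation. We get
a set $c$ of names satisfying $\psi$ which is inhabited if there is any
such name. Apply $\theta_3$ to $c$.
\end{proof}

\begin{proposition}\label{selfreal}
For each formula $\phi(\vec x)$, $T$ proves the following. If
$\Val(u_k,x_k)$ for each $k$, then
\begin{equation}\label{char}
\bigl(\EM\vee\phi(\vec x)\bigr)\leftrightarrow(\E e)\,(e\Vdash\phi(\vec u)).
\end{equation}
If moreover $e\in\omega$ and $\neg\neg(e\Vdash\phi(\vec u))$, then
$\phi(\vec x)$.
\end{proposition}

\begin{proof}
Under $\EM$ we have $x_k=u_k^\circ$, and realized formulae are true.
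Hence
\begin{equation}\label{dagger}
\neg\neg(e\Vdash\phi(\vec u))\;\to\;(\EM\to\phi(\vec x)).
\end{equation}
The last assertion follows from \eqref{char} and \eqref{dagger}.

We prove \eqref{char} by induction on $\phi$, suppressing the
parameters. Both sides follow from $\EM$, so in each direction we may
start from the other disjunct. The atomic case is $\theta_6$, and $\bot$
is trivial. For $\wedge$ use pairing. For $\vee$ use that the value of
$(e)_0$ is decidable.

\emph{Implication.} Let $X$ and $Y$ be the sets of realizers of $\psi$
and $\psi'$, formed by Separation. By induction and $\theta_4$,
\[
(\EM\vee\psi\to\EM\vee\psi')\;\leftrightarrow\;
(\E e)(\forall n\in X)\,en\in Y .
\]
If $\psi\to\psi'$, then the left side holds, and the truth condition
holds under double negation. So $(\E e)(e\Vdash\psi\to\psi')$.
Conversely, suppose $\neg\neg(e\Vdash\psi\to\psi')$. Then the right side
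holds, so $\psi$ implies $\EM\vee\psi'$. By \eqref{dagger},
$\psi\to\psi'$.

\emph{Existential quantifier.} Suppose $\psi(y)$. By $\theta_2$ we may
assume $\Val(v,y)$ for some $v$. By induction $(\E e)(e\Vdash\psi(v))$,
and so $(\E e)(e\Vdash(\exists y)\,\psi)$. Conversely, suppose
$\neg\neg(e\Vdash(\exists y)\,\psi)$. Lemma \ref{classchoice} gives
$v,y$ with $\Val(v,y)$ and $\neg\neg(e\Vdash\psi(v))$. By induction,
$\EM\vee\psi(y)$.

\emph{Universal quantifier.} Suppose
$\neg\neg(e\Vdash(\forall y)\,\psi)$ and let $y$ be any set. By
$\theta_2$ and induction we have $\EM\vee\psi(y)$. So $\psi(y)$ by
\eqref{dagger}.

Conversely, suppose $(\forall y)\,\psi$. Put
$X_v=\{e\in\omega\mid e\Vdash\psi(v)\}$ and
\[
P=\{X\subseteq\omega\mid(\exists v\in\Vod)\,X=X_v\}.
\]
In $Z$ this is an inhabited set of ordinal definable sets, so the first
premise of $\theta_5$ holds. If $\neg\neg(X\in P)$, lemma
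\ref{classchoice} gives $v,y$ with $\neg\neg(X=X_v)$ and $\Val(v,y)$.
Since $\psi(y)$, the induction hypothesis gives $(\E n)\,n\in X$. Hence
$(\E n)(\forall X\in P)\,n\in X$ by $\theta_5$. The truth condition
holds under double negation, so $(\E n)(n\Vdash(\forall y)\,\psi)$.
\end{proof}

\subsection{Proof of theorem \ref{thmizf}}

Each $\neg\neg\gamma$ with $\gamma\in\Gamma$ is realized by lemma
\ref{facts}. So propositions \ref{soundod}, \ref{thetareal} and
\ref{selfreal} show that for every sentence $\phi$,
\begin{equation}\label{complete}
T\vdash\phi\quad\text{iff}\quad
Z\vdash(\overline e\Vdash\phi)\text{ for some number }e.
\end{equation}

Suppose $T\vdash(\exists x)\,\phi(x)$ and take such an $e$. Let
$\delta(u)$ say that $u$ is the least name with
$\overline e\Vdash\phi(u)$. Then $Z\vdash(\exists!u)\,\delta(u)$. Put
\[
\chi(x)\;:=\;(\exists u)\,(\neg\neg\delta(u)\wedge\Val(u,x)).
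\]
We argue in $T$. Some $x$ satisfies $\chi$ by lemma \ref{classchoice}.
It is unique by lemma \ref{unique}, because $\neg\neg\delta(u)$ and
$\neg\neg\delta(u')$ imply $\neg\neg(u=u')$. It satisfies $\phi$ by
proposition \ref{selfreal}. This proves EP.

From a realizer of $(\exists x\in\omega)\,\phi(x)$ we compute a number
$n$ and a realizer of $\phi(\overline n)$. The computation provably
converges, so it converges. Now \eqref{complete} gives NEP, and hence
DP.

From a realizer of $(\forall x\in\omega)(\exists y\in\omega)\,\phi(x,y)$
we get an index $f$ for the function that computes $y$ from $x$. By
running $f$ we also realize the sentence
\[
(\forall x\in\omega)(\exists y,s\in\omega)\,
\bigl(\neg\neg(\{\overline f\}(x)=y\text{ in $s$ steps})\wedge\phi(x,y)\bigr).
\]
By \eqref{complete}, $T$ proves it. The doubly negated formula is
decidable, so CR follows.\qed

\section{Exponentiation and Dependent Choice}

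Let $\mathbf C$ be $\acw$, $\dc$ or $\rdc$.

\subsection{The Model $\Vp$}

Lemma \ref{absolute} is no longer available, so the name used earlier
for Separation may miss some elements of the true subset. We therefore
record the true set separately. Work in $\czfre+\mathbf C$.

A \emph{partial name} $\alpha$ consists of a set $\alpha^\circ$ and a
family of partial names $\alpha_i$, indexed by an arbitrary set
$I_\alpha$, with $\alpha_i^\circ\in\alpha^\circ$. Like the class of
computations, the class $\Vp$ of partial names is defined by a condition
on descendants, without Collection.

Define the sets $\pf\phi$ as in section \ref{sectvt}, with one change.
When $\phi$ is an equation, an implication or a bounded universal
formula, replace the set $S$ given by the old clause with
$\{d\in S\mid\phi^\circ\}$. These sets exist by Exponentiation,
Replacement and Bounded Separation. If $\pf\phi$ is inhabited then
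$\phi^\circ$. Define $\Vdash$ as in section \ref{sectvt}, with truth
conditions and with $\Vp$ in place of $\Vt$.

\begin{proposition}\label{replep}
Each theorem of $\czfre+\mathbf C$ is, provably in that theory, realized
over $\Vp$ by a program. Hence $\czfre+\mathbf C$ has EP.
\end{proposition}

\begin{proof}
Proposition \ref{logic} holds as before, since the three equality
programs preserve the added condition $\alpha^\circ=\beta^\circ$. In
lemma \ref{bounded}(1), to obtain a realizer from a code we must now
also know that the formula is true. Part 2 is unchanged. Part 3 still
holds, because an element of $\pf\phi$ and a realizer of $\phi$ each
imply $\phi^\circ$.

A realized premise of Extensionality is true, so
$\alpha^\circ=\beta^\circ$ and the old program works. A realized premise
of $\in$-induction gives $(\forall x)\,\phi^\circ(x)$, so again the old
program works. For Pairing, Union, Infinity and Bounded Separation keep
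the old entries, and let $\beta^\circ$ be the set which the axiom
describes. This secures the truth conditions.

For Replacement, compute the entries $\beta_i$ as for Strong Collection.
The premise is true, so the set
\[
\beta^\circ:=\{y\mid(\exists x\in\alpha^\circ)\,\phi^\circ(x,y)\}
\]
exists. It is a definable partial function of $\alpha^\circ$ and the
parameters, which we take as a primitive. It contains each
$\beta_i^\circ$, and $\phi^\circ[\alpha^\circ,\beta^\circ]$ is true. So
$\phi[\alpha,\beta]$ holds realizably.

For Exponentiation, given $\alpha$ and $\beta$, let $\gamma^\circ$ be
the set of functions from $\alpha^\circ$ to $\beta^\circ$. Let
$I_\gamma$ consist of the triples $k=\pr{F,g,h}$ where
$F\in\gamma^\circ$, the function $g:I_\alpha\to I_\beta$ satisfies
$F(\alpha_i^\circ)=\beta_{g(i)}^\circ$ for all $i$, and
\[
h\in\prod_{i,i'\in I_\alpha}
\bigl(\pf{\alpha_i=\alpha_{i'}}\to\pf{\beta_{g(i)}=\beta_{g(i')}}\bigr).
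\]
Let $\gamma_k^\circ=F$ and let $\gamma_k$ have entries
$\op(\alpha_i,\beta_{g(i)})$. Then $\gamma_k$ is realizably a function
from $\alpha$ to $\beta$: the statement is true of $F$, totality is
computed from $g$, and single valuedness from $h$. Conversely, let
$\eta$ realizably be such a function. Put $F=\eta^\circ$. Tabulate $g$
from the realizer of totality and $h$ from that of single valuedness.
This gives $k\in I_\gamma$ such that realizably
$\gamma_k\subseteq\eta$. Both are functions on $\alpha$, so realizably
$\gamma_k=\eta$.

For $\mathbf C$, a realizer of the premise computes a sequence of
partial names $\delta_n$ with the required realizers. For $\acw$ it does
so directly, and for $\dc$ and $\rdc$ by iteration. Take the entries
$\op(\hat n,\delta_n)$ and the set
$\{\pr{n,\delta_n^\circ}\mid n\in\omega\}$. This set is a true witness,
because every natural number is $\hat n^\circ$ for some $n$ and realized
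formulae are true. The outer truth conditions are $\mathbf C$ itself.

EP follows as in the proof of theorem \ref{thmczf}.
\end{proof}

\subsection{Recovering Strong Collection}

We use Rathjen's realizability with sets of witnesses \cite{rathjen12}.
What we need to observe is that its version without truth can be
verified without Collection. There are no names here, and parameters are
arbitrary sets.
\begin{eqnarray*}
e\Vdash^{\mathrm w}\phi&\text{iff}&\phi,\quad
  \text{for $\phi$ atomic or $\bot$}\\
e\Vdash^{\mathrm w}\phi\wedge\psi&\text{iff}&e=\pr{d,d'}\text{ with }
  d\Vdash^{\mathrm w}\phi\text{ and }d'\Vdash^{\mathrm w}\psi\\
e\Vdash^{\mathrm w}\phi\to\psi&\text{iff}&ed\Vdash^{\mathrm w}\psi
  \text{ whenever }d\Vdash^{\mathrm w}\phi\quad[\text{and }\phi\to\psi]\\
e\Vdash^{\mathrm w}(\forall x)\,\phi&\text{iff}&
  ex\Vdash^{\mathrm w}\phi(x)\text{ for all }x\\
e\Vdash^{\mathrm w}\phi_0\vee\phi_1&\text{iff}&
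  e\text{ is an inhabited set of pairs }\pr{k,d}\\
&&\text{with }k\in2\text{ and }d\Vdash^{\mathrm w}\phi_k\\
e\Vdash^{\mathrm w}(\exists x)\,\phi&\text{iff}&
  e\text{ is an inhabited set of pairs }\pr{x,d}\\
&&\text{with }d\Vdash^{\mathrm w}\phi(x)
\end{eqnarray*}
Again $e\Vdash^{\mathrm w}\phi$ implies $\phi$. Write
$\Vdash^{\mathrm w}_0$ for the version without the truth condition.

\begin{proposition}\label{witnesssets}
For each theorem $\phi$ of $\czfe+\mathbf C$ there is a program $p$ such
that
\[
\czfe+\mathbf C\vdash(p\Vdash^{\mathrm w}\phi)\qquad\text{and}\qquad
\czfre+\mathbf C\vdash(p\Vdash^{\mathrm w}_0\phi).
\]
\end{proposition}

\begin{proof}
We treat both versions together. Strong Collection will be used only for
its own truth condition.

\emph{Logic.} From an inhabited set $S$ of realizers of $\phi$ we can
compute a single realizer $m_\phi S$. For atomic formulae return
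$\emptyset$. For $\wedge$ work in each coordinate. For $\vee$ and
$\exists$ return $\bigcup S$. For $\psi'\to\psi$ and $(\forall x)\,\psi$
return $\lambda z.m_\psi\{ez\mid e\in S\}$. To eliminate $\vee$ or
$\exists$, run the program for the appropriate minor premise on every
member of the given realizer, and apply $m$ to the results. To introduce
them, form a singleton. The other rules are as in proposition
\ref{logic}.

\emph{Axioms with definable sets of witnesses.} Call $\phi$ \emph{self
realizing} if it is true whenever realized, and some program computes a
realizer $c_\phi$ from the parameters whenever it is true. Atomic
formulae are self realizing. The class is closed under $\wedge$, $\to$
and $\forall$, using $\pr{c_\phi,c_\psi}$, $\lambda d.c_\psi$ and
$\lambda x.c_{\phi(x)}$. It contains all bounded formulae, because
Bounded Separation and tabulation compute
\[
\{\pr{k,c_{\phi_k}}\mid k\in2,\ \phi_k\}\quad\text{and}\quad
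\{\pr{x,\pr{\emptyset,c_{\phi(x)}}}\mid x\in a,\ \phi(x)\}.
\]
So the equality axioms, Extensionality and Infinity are realized.
Pairing, Union, Bounded Separation and Exponentiation assert a self
realizing property of a definable set, and are realized by a singleton.
For $\acw$ and $\dc$ use the set of all suitable functions on $\omega$.
It exists by Exponentiation and Bounded Separation, and the axiom in
question says that it is inhabited.

\emph{$\in$-Induction.} Given a realizer $e$ of the premise, define
$fa\simeq ea(\lambda x\lambda d.fx)$. By $\in$-induction, $fa$ realizes
$\phi(a)$.

\emph{Strong Collection.} Given a realizer $e$ of the premise, tabulate
$S_x:=ex\emptyset$ for $x\in a$. Let $b$ be the set of first coordinates
of members of $\bigcup_{x\in a}S_x$. For $x\in a$ and $y\in b$
respectively, the sets
\[
\{\pr{y,\pr{\emptyset,d}}\mid\pr{y,d}\in S_x\}\quad\text{and}\quad
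\{\pr{x,\pr{\emptyset,d}}\mid x\in a,\ \pr{y,d}\in S_x\}
\]
realize $(\exists y\in b)\,\phi$ and $(\exists x\in a)\,\phi$. This
gives a realizer of $\phi[a,b]$. Its truth conditions hold because
realized formulae are true.

\emph{$\rdc$.} Let $d_0$ realize $\phi(x_0)$ and let $e$ realize the
other premise. A \emph{state} is a triple $s=\pr{x,\pr{d,d'}}$ in which
$d$ realizes $\phi(x)$. Then $N(s):=exd$ is an inhabited set of states.
The last coordinate of each realizes $\psi(x,y)$, where $y$ is its first
coordinate. Put $s_0=\pr{x_0,\pr{d_0,\emptyset}}$ and compute
\[
L_0=\{s_0\},\qquad L_{n+1}=\bigcup_{s\in L_n}N(s),\qquad
L=\bigcup_{n\in\omega}L_n .
\]
Tabulate $N$ on $L$. By Exponentiation, form the set of all
$g:\omega\to L$ with $g(0)=s_0$ and $g(n+1)\in N(g(n))$ for all $n$. It
is inhabited by $\dc$. The first coordinates along each $g$ form a
function $f$, and the other coordinates supply realizers of $\phi(f(n))$
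and $\psi(f(n),f(n+1))$. Tabulating over all $g$ realizes the
conclusion.
\end{proof}

\paragraph{Proof of theorem \ref{thmexp}}
Proposition \ref{replep} deals with $\czfre+\mathbf C$. Suppose that
$\czfe+\mathbf C\vdash(\exists x)\,\phi(x)$ and take $p$ from
proposition \ref{witnesssets}. Let $\psi(x)$ be the formula saying that
$p$ has a value which contains a pair with first coordinate $x$. The two
verifications of $p$ give
\[
\czfre+\mathbf C\vdash(\exists x)\,\psi(x),\qquad
\czfe+\mathbf C\vdash(\forall x)\,(\psi(x)\to\phi(x)).
\]
By proposition \ref{replep} there is $\chi$ such that
$\czfre+\mathbf C$ proves $(\exists!x)\,(\psi(x)\wedge\chi(x))$. Then
$\psi\wedge\chi$ defines a witness for $\phi$ in $\czfe+\mathbf C$.\qed

\section{Conclusion}
\subsection{What these results mean}

The failure of EP for $\czf$ does not call for giving up Subset
Collection. Type theory justifies that axiom by using choice functions
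on its types, and $\czf$ retains the consequence without the choice
principle. Theorem \ref{thmczf} shows that once the principle is
restored, the witness found by the type theoretic construction is
provably a witness in the set theoretic universe, whatever the
complexity of the statement.

Theorem \ref{thmizf} has a different character. We do not propose
$\theta$ as a foundational axiom, since it was designed to describe a
model. It shows that the axioms of $\izf$ are no obstacle to EP, and
that logical strength is none either. Every $\Sigma^0_1$ sound extension
of $\zf$ has a subtheory that contains $\izf$, has all four properties,
and proves the double negation of each theorem of that extension.

\subsection{Further Work}

It would be good to replace $\theta$ by an axiom of independent
mathematical interest, and in particular by one that does not imply
$\neg\neg\EM$. Our models use $\in$-recursion to define equality, so
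theorem \ref{thmexp} does not cover Myhill's original three sorted
$\cst$, which lacks $\in$-induction. They also use Exponentiation, and
we do not know whether $\czfe+\dc$ retains EP when that axiom is
removed.

\end{document}
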